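\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\tl}{\tilde\ell}
\DeclareMathOperator{\sinc}{sinc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\allowdisplaybreaks

\begin{document}

\title{\Large\bf Sharp survival asymptotics for killed homogeneous fragmentations near the critical barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A homogeneous fragmentation whose blocks are killed below the barrier $e^{-(x+ct)}$ can survive if and only if $c$ exceeds a critical value $\bar c$. We find an asymptotic equivalent for the probability of survival up to time $t$. It is valid when $t\to\infty$ and $c\to\bar c$ at arbitrary relative rates and from either side. The dislocation measure may be infinite, dissipative or lattice, and no additional moment condition is needed.
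\end{abstract}

\section{Introduction and main results}

Knobloch and Kyprianou \cite{KK} proved that a homogeneous fragmentation killed at an exponential barrier survives with positive probability exactly when the rate $c$ of the barrier exceeds a critical value $\bar c$. We sharpen their dichotomy by determining the survival probability, up to a factor $1+o(1)$, throughout the transition. Our hypotheses are the same as theirs.

Results of this precision are known for branching Brownian motion with absorption. At the critical drift, Kesten's estimate \cite{Kes} for survival up to time $t$ was improved to bounds of matching order by Berestycki, Berestycki and Schweinsberg \cite{BBS14}, and to an equivalent by Maillard and Schweinsberg \cite{MS}. An equivalent for the probability of ultimate survival near criticality is given in \cite{BBS11}. Both had been predicted by Derrida and Simon \cite{DS}. For a fixed subcritical drift, Harris and Harris \cite{HH} found an equivalent, and Liu \cite{Liu} bounded the logarithm of its constant as the drift becomes critical. In \cite{BLMS} a companion paper on slightly subcritical Brownian survival probabilities is announced, which we have not seen.

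For models with jumps, the estimates that we know of are on the logarithmic scale. For branching random walks, the leading term of the logarithm is due to A\"id\'ekon and Jaffuel \cite{AJ} in the critical case and to Gantert, Hu and Shi \cite{GHS} in the near-critical case. B\'erard and Gou\'er\'e \cite{BG} reduced the latter error to a power of the distance to criticality, for binary branching with bounded steps. Profeta \cite{Pro} studied extinction and the maximum for spectrally negative branching L\'evy processes with absorption, and travelling waves for fragmentations are treated in \cite{BHK,Kno}. To our knowledge, the critical and near-critical survival probabilities of a killed fragmentation were not previously known even up to constant factors.

\subsection{Homogeneous fragmentation processes}

We refer to Bertoin \cite{Ber} for the construction of the process. Let $\nu\ne0$ be a measure on the sequences $\mathbf s=(s_1\ge s_2\ge\dots\ge0)$ with $\sum_is_i\le1$, such that
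\[
\nu(s_2=0)=0,\qquad \int(1-s_1)\,\nu(\dd\mathbf s)<\infty .
\]
In the homogeneous fragmentation $\Pi$ with dislocation measure $\nu$ and no erosion, each block splits at rate $\nu(\dd\mathbf s)$ into pieces of relative sizes $s_i$. The sizes at time $t$ are $|\Pi_n(t)|$, $n\ge1$. Put
\[
\Phi(p)=\int\Big(1-\sum_is_i^{1+p}\Big)\nu(\dd\mathbf s),\qquad p>\underline p,
\]
where $\underline p\in[-1,0]$ is the abscissa of absolute convergence. As in \cite{KK}, assume that $(1+p)\Phi'(p)>\Phi(p)$ for some $p>\underline p$. Then $\Phi(p)/(1+p)$ has a unique maximiser $\bar p>\underline p$, and its maximum is $\bar c=\Phi'(\bar p)>0$. We write
\[
\theta=1+\bar p,\qquad D=-\tfrac12\Phi''(\bar p),\qquad K=\frac{\pi^2D}{\theta},\qquad k=\frac{\Phi'''(\bar p)}{6D}.
\]
All four constants are positive. Let $\psi(\beta)=\bar c(\theta+\beta)-\Phi(\bar p+\beta)$, and let $W$ be the corresponding scale function: the continuous increasing function on $[0,\infty)$ with Laplace transform $1/\psi$.

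The constant in our results comes from a travelling wave. For $f:\R\to[0,1]$ set $f_i=f(x+\log s_i)$, with $f(-\infty)=0$, and
\[
Jf(x)=\int\Big(1-\prod_i(1-f_i)-f(x)\Big)\nu(\dd\mathbf s).
\]

\begin{proposition}\label{p.wave}
There are $H,\delta>0$ and a $C^1$ function $w:\R\to(0,1)$ such that $\bar cw'+Jw=0$ and
\[
w(y)=e^{\theta y}\big(-Hy+\rho(y)\big),\qquad |\rho(y)|+|\rho'(y)|=O(e^{\delta y})\quad\text{as }y\to-\infty .
\]
\end{proposition}

Fix such a pair $(H,w)$ and set $C_\nu=HDe^{\theta k}$. The theorems below imply that the pair is unique.

\subsection{Killed fragmentations near criticality}

Let $c>0$ and $x\ge0$. A block is killed, with all its descendants, at the first time $t$ at which its size is below $e^{-(x+ct)}$. Let $\mathcal N^x_t$ index the blocks alive at time $t$, and let $\zeta^x$ be the extinction time. Theorem~2 of \cite{KK} states that $\PP(\zeta^x=\infty)=0$ for $c\le\bar c$, and that $\PP(\zeta^x=\infty)\in(0,1)$ for $c>\bar c$.

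Put $\e=c-\bar c$. Define $\ell=\ell(t)$, $\alpha=\alpha(t)<1$ and $m=m(t)$ by
\begin{equation}\label{e.ell}
t=\int_0^{\ell}\frac{r^2\,\dd r}{K-\e r^2},\qquad \alpha=\frac{\e\ell^2}{K},\qquad m=\frac3{4\theta}\,\frac{(\alpha-1)\log(1-\alpha)}{\alpha},
\end{equation}
with $m=3/(4\theta)$ if $\alpha=0$. For $\e>0$ we also allow $t=\infty$. In that case $\ell=\sqrt{K/\e}$ and $m=0$, and $\{\zeta^x>t\}$ means $\{\zeta^x=\infty\}$. Finally, let
\[
\gamma=\sup_{p>\underline p}\big(\Phi(p)-c(1+p)\big),\qquad \mu=\gamma+\theta\e=\frac{\e^2}{4D}+O(|\e|^3).
\]
Our main result is the following. No relation between $c$ and $t$ is assumed.

\begin{theorem}\label{t.main}
As $(c,t)\to(\bar c,\infty)$, uniformly for $x$ in bounded subsets of $[0,\infty)$,
\[
\PP(\zeta^x>t)\sim C_\nu\,W(x)e^{\theta x}\exp\big(-\theta(\ell+m)-\mu t\,\mathbf 1_{\{\e<0\}}\big).
\]
\end{theorem}

Three special cases are worth recording.

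\begin{corollary}\label{c.main}
Let $x\ge0$.
\begin{itemize}
\item[(i)] If $c=\bar c$, then as $t\to\infty$,
\[
\PP(\zeta^x>t)\sim e^{-3/4}C_\nu W(x)e^{\theta x}\exp\big(-(3\pi^2\theta^2Dt)^{1/3}\big).
\]
\item[(ii)] As $c\downarrow\bar c$,
\[
\PP(\zeta^x=\infty)\sim C_\nu W(x)e^{\theta x}\exp\big(-\pi\sqrt{\theta D/\e}\,\big).
\]
\item[(iii)] If $c\uparrow\bar c$ and $\e^2t\to\infty$, then
\[
\PP(\zeta^x>t)\sim K^{3/4}C_\nu W(x)e^{\theta x}\,|\e|^{-9/4}\exp\Big(-\frac{\pi^2}2\sqrt{\theta D/|\e|}\Big)\,t^{-3/2}e^{-\gamma t}.
\]
\end{itemize}
\end{corollary}

The factor $e^{-3/4}$ does not depend on $\nu$. It also appears in the Brownian constant of \cite{MS}.

In the critical window, and on its supercritical side, we can treat all values of $x$. Write $\sinc z=z^{-1}\sin z$.

\begin{theorem}\label{t.profile}
Fix $M>0$ and let $(c,t)\to(\bar c,\infty)$ subject to $\e\ge-Mt^{-2/3}$. The function $w$ increases from $0$ to $1$, and
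\[
\sup_{x\ge0}\big|\PP(\zeta^x>t)-w(x-\ell-m+k)\big|\to0 .
\]
Moreover, whenever $x\ge0$ varies so that $\ell-x\to\infty$,
\[
\PP(\zeta^x>t)\sim C_\nu W(x)e^{\theta(x-\ell-m)}\sinc(\pi x/\ell).
\]
\end{theorem}

For $c=\bar c$, the least $x$ for which some block is alive at time $t$ is the consistent maximal displacement. By Theorem~\ref{t.profile}, this quantity minus $(3Kt)^{1/3}+3/(4\theta)-k$ converges in law, with limiting distribution function $w$. For branching random walks its first order is given in \cite{FZ,FHS}.

The proofs use sub- and supersolutions of the FKPP equation. Matching a sine profile to a travelling wave is the heuristic of \cite{DS}, sine-shaped comparison functions were used in \cite{BG}, and differential equations like the one for $\ell$ occur in \cite{Jaf,Mal}. To reach the constant, we build the profile from a scale function, add a second-order corrector, and let the nonlinear term of the wave act as a source.

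Section~\ref{s.prelim} contains the comparison principle and Section~\ref{s.scale} the estimates on scale functions. Proposition~\ref{p.wave} is proved in Section~\ref{s.wave}. Section~\ref{s.front} treats the range where $|\e|\ell$ is small and proves Theorem~\ref{t.profile}. Section~\ref{s.sub} covers the remaining subcritical range and proves Theorem~\ref{t.main}.

\section{Preliminaries}\label{s.prelim}

Unless stated otherwise, $C$ and the constants in $O(\cdot)$ depend only on $\nu$, and $\delta>0$ is a small constant depending only on $\nu$.

Write $J=\cL-\cQ$, where
\[
\cL f(x)=\int\Big(\sum_if_i-f(x)\Big)\nu(\dd\mathbf s),\qquad
\cQ f(x)=\int\Big(\sum_if_i-1+\prod_i(1-f_i)\Big)\nu(\dd\mathbf s).
\]
These operators involve only the values of $f$ on $(-\infty,x]$. Let $\Lambda(\dd y)=\int\sum_is_i^\theta\mathbf 1_{\{-\log s_i\in\dd y\}}\nu(\dd\mathbf s)$ and
\[
\cA f(x)=\bar cf'(x)+\int\big(f(x-y)-f(x)\big)\Lambda(\dd y).
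\]
Then $\cA e^{\beta x}=\psi(\beta)e^{\beta x}$ and $\psi(\beta)=D\beta^2-Dk\beta^3+O(\beta^4)$. Since $\bar p>\underline p$, we have $\int ye^{2\delta y}\Lambda(\dd y)<\infty$. Since $\Phi(\bar p)=\theta\bar c$,
\begin{equation}\label{e.conj}
(c\partial_x+\cL)(e^{\theta x}f)=e^{\theta x}(\cA+\e\partial_x+\theta\e)f .
\end{equation}

\begin{lemma}\label{l.Q}
The operator $\cQ$ is nonnegative and nondecreasing. There is $\delta_0\in(0,1)$ such that the following holds for $|\vartheta-\theta|\le\delta_0$. Let $f,g:\R\to[0,1]$, with $f(x-r)\le ve^{-\vartheta r}$ for all $r\ge0$.
\begin{itemize}
\item[(i)] If $g$ obeys the same bound and $|f-g|(x-r)\le de^{-\vartheta r}$ for $r\ge0$, then $|\cQ f(x)-\cQ g(x)|\le Cd(v^{\delta_0}+v)$. In particular, $\cQ f(x)\le Cv^{1+\delta_0}$ if $v\le1$.
\item[(ii)] If $f\le g$ on $[x-R,x]$ for some $R\ge1$, then $\cQ f(x)\le\cQ g(x)+Cve^{-\delta_0R}$.
\end{itemize}
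\end{lemma}

\begin{proof}
The derivative of the integrand of $\cQ$ with respect to $f_i$ is $1-\prod_{j\ne i}(1-f_j)$, which lies between $0$ and $1\wedge\sum_{j\neq i}f_j$. This gives the first assertion.

Put $\Sigma=\sum_{i\ge2}s_i^\vartheta$. Jensen's inequality with weights $s_i$ gives $\Sigma^{1+\delta_0}\le\sum_{i\ge2}s_i^{1+(\vartheta-1)(1+\delta_0)}$. As $\bar p>\underline p$, it follows that $\int(\Sigma+\Sigma^{1+\delta_0})\dd\nu\le C$ if $\delta_0$ is small. In (i) the two integrands differ by at most $d[v\Sigma+\Sigma(v(1+\Sigma))^{\delta_0}]$, which proves the claim.

In (ii), setting $f$ equal to zero on $(-\infty,x-R)$ lowers $\cQ f(x)$ by at most
$v\int\sum_is_i^\vartheta\mathbf 1_{\{s_i<e^{-R}\}}\dd\nu\le Cve^{-\delta_0R}$. Now use monotonicity.
\end{proof}

Set $u(t,x)=\PP(\zeta^x>t)=\PP(\mathcal N^x_t\neq\emptyset)$ for $x\ge0$, and $u(t,x)=0$ for $x<0$. Only finitely many blocks exceed any given size, so $u(t,\cdot)$ is nondecreasing and right-continuous. With $X_n(t)=x+ct+\log|\Pi_n(t)|$, the fragmentation property gives
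\begin{equation}\label{e.branch}
1-u(r+t,x)=\E\prod_{n\in\mathcal N^x_t}\big(1-u(r,X_n(t))\big).
\end{equation}

Call a function $U(t,x)$ \emph{regular} if it vanishes for $x<0$, is continuous on $\{x\ge0\}$, and has weak first derivatives on $\{x>0\}$ that are integrable on bounded sets. A regular $[0,1]$-valued function is a \emph{supersolution} if
\[
\cR U:=\partial_tU-c\partial_xU-JU\ge0\qquad\text{a.e.\ on }\{x>0\},
\]
and a \emph{subsolution} if $\cR U\le0$ there.

\begin{lemma}\label{l.comp}
If $U$ is a supersolution on $[t_0,t_0+T]$ and $u(r,\cdot)\le U(t_0,\cdot)$, then $u(r+T,\cdot)\le U(t_0+T,\cdot)$. The same holds for subsolutions with the inequalities reversed.
\end{lemma}

\begin{proof}
Take $t_0=0$. We claim that, for a.e.\ $x>0$,
\begin{multline}\label{e.ito}
\E\prod_{n\in\mathcal N^x_T}\big(1-U(0,X_n(T))\big)-\big(1-U(T,x)\big)\\
=\E\int_0^T\sum_{n\in\mathcal N^x_t}\cR U(T-t,X_n(t))\prod_{j\in\mathcal N^x_t\setminus\{n\}}\big(1-U(T-t,X_j(t))\big)\dd t .
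\end{multline}
We use two bounds. First, for $F\ge0$ and $t\le T$,
\[
\int_0^R\sum_{n\in\mathcal N^x_t}F(X_n(t))\,\dd x\le e^{R+cT}\int_0^{R+cT}F(y)\,\dd y,
\]
because at most $e^{R+cT}$ blocks contribute. Second, if $f,g:\R\to[0,1]$ vanish on $(-\infty,0)$ and are absolutely continuous on $[0,R]$, then
\[
\|Jf-Jg\|_{L^1(0,R)}\le C_R\big(\|f-g\|_{L^\infty(0,R)}+\|f'-g'\|_{L^1(0,R)}\big).
\]
To see this, write the integrand of $J$ as $(f_1-f(x))+(1-f_1)(1-\prod_{i\ge2}(1-f_i))$. For the first term use $\int(1\wedge|\log s_1|)\dd\nu<\infty$. The second vanishes outside the set $\{s_2\ge e^{-R}\}$, which has finite measure, and it involves at most $e^R$ factors.

Suppose that $U$ is $C^1$ on $[0,T]\times[0,\infty)$. The number of living blocks is bounded, and dislocations leaving two pieces alive occur at a bounded rate. Between them, each position moves until it is killed as a drift minus a driftless subordinator. Thus \eqref{e.ito} follows from the change of variables formula and the compensation formula for the Poisson construction of $\Pi$; the two bounds give integrability for a.e.\ $x$. A general $U$ is a locally uniform limit of such functions whose derivatives converge locally in $L^1$. By the two bounds, \eqref{e.ito} passes to the limit in $L^1_{\rm loc}(\dd x)$.

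Now \eqref{e.branch} and \eqref{e.ito} prove the lemma for a.e.\ $x$, and right-continuity gives it for all $x$.
\end{proof}

From now on the upper sign refers to supersolutions and the lower sign to subsolutions.

\begin{lemma}\label{l.trunc}
Let $\Gamma(t)>0$ be a $C^1$ curve and let $U^\pm$ be regular on $\{x\le\Gamma(t)\}$. Suppose that $U^+\ge0$ and $U^+(t,\Gamma(t))>1$, respectively that $U^-\le1$ and $U^-(t,\Gamma(t))<0$. Put $U^+_*=U^+\wedge1$ and $U^-_*=U^-\vee0$, extended to $x>\Gamma(t)$ by $1$ and $0$ respectively. If
\begin{equation}\label{e.crit}
\pm\big[(\partial_t-c\partial_x-\cL)U^\pm+\cQ U^\pm_*\big]\ge0\qquad\text{a.e.\ on }\{0<x<\Gamma(t)\},
\end{equation}
then $U^+_*$ is a supersolution and $U^-_*$ is a subsolution.
\end{lemma}

\begin{proof}
Where $U^+_*=1$, its derivatives vanish a.e.\ and $JU^+_*\le0$. At the other points $U^+_*=U^+$, the derivatives agree a.e., and $\cL U^+_*\le\cL U^+$ because $U^+_*\le U^+$ to the left. The other case is symmetric.
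\end{proof}

\section{Scale functions near criticality}\label{s.scale}

We need an expansion of scale functions that is uniform in the parameters.

\begin{lemma}\label{l.S}
For $(\e,q)$ in a complex neighbourhood of $0$, let $F(\beta)=\psi(\beta)+\e\beta+q$. There is a function $S$, zero on $(-\infty,0)$ and absolutely continuous on $[0,\infty)$, with Laplace transform $1/F$. It satisfies $(\cA+\e\partial_x+q)S=0$ a.e.\ on $(0,\infty)$, and
\[
S(x)=\frac1{2\pi i}\oint\frac{e^{\beta x}}{F(\beta)}\,\dd\beta+r(x),\qquad|r(x)|\le Ce^{-\delta x}\quad(x\ge0),
\]
where the contour is a small fixed circle around $0$. The values $S(x)$ and $r(x)$, and $S'$ as an element of $L^1_{\rm loc}[0,\infty)$, are analytic in $(\e,q)$.
\end{lemma}

\begin{proof}
By Rouch\'e's theorem $F$ has two zeros $\beta_\pm$ near $0$. Put
\[
E(x)=\frac{e^{\beta_+x}-e^{\beta_-x}}{\beta_+-\beta_-},\qquad Y(x)=-\int_{(x,\infty)}E(x-y)\Lambda(\dd y),
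\]
with the limiting value if $\beta_+=\beta_-$. Both are symmetric in $\beta_\pm$, hence analytic in $(\e,q)$. Taking second divided differences of $e^{-\beta y}$ gives $F(\beta)=(\beta-\beta_+)(\beta-\beta_-)\widehat Y(\beta)$, where the hat denotes the Laplace transform.

Consider the convolution algebra of measures $a\delta_0+f(x)\dd x$ on $[0,\infty)$, with norm $|a|+\int e^{\delta x}|f|$. By the Paley--Wiener theorem \cite[Chapter~2, Theorem~4.1]{GLS}, an element is invertible if $a\neq0$ and its Laplace transform has no zero in $\operatorname{Re}\beta\ge-\delta$.

The element $Y(0)\delta_0+(Y+Y')\dd x$ is analytic in $(\e,q)$ and has transform $(1+\beta)\widehat Y(\beta)$. At $(\e,q)=0$ this transform is $(1+\beta)\psi(\beta)/\beta^2$. It equals $D$ at $0$ and tends to $\bar c$ at infinity. Moreover, $\psi(\beta)/\beta=\int_0^\infty(1-e^{-\beta y})\Lambda(y,\infty)\dd y$ has positive real part if $\operatorname{Re}\beta\ge0$ and $\beta\ne0$. So the transform has no zero in $\operatorname{Re}\beta\ge-\delta$ if $\delta$ is small. Hence, for small $(\e,q)$, the element has an inverse $\Xi$, which is bounded and analytic in $(\e,q)$.

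The function $S(x)=\int_{[0,x]}(E+E')(x-y)\,\Xi(\dd y)$ has transform $1/F$ and the stated regularity. Extending the integral to $[0,\infty)$ changes it by $O(e^{-\delta x})$ and produces the sum of the residues of $e^{\beta x}/F(\beta)$ at $\beta_\pm$. Finally, $S(0)=\lim_{\beta\to+\infty}\beta/F(\beta)=1/(\bar c+\e)$. Thus $(\cA+\e\partial_x+q)S$ has transform $F\widehat S-(\bar c+\e)S(0)=0$.
\end{proof}

Now let $\e$ be real, and write $S_\lambda$ and $r_\lambda$ for these functions when $q=\mu+\lambda$. Dots denote derivatives in $\lambda$. With $\cA_\lambda=\cA+\e\partial_x+\mu+\lambda$ we have
\begin{equation}\label{e.eigen}
\cA_\lambda S_\lambda=0,\qquad\cA_\lambda\dot S_\lambda=-S_\lambda,\qquad\cA_\lambda\ddot S_\lambda=-2\dot S_\lambda,\qquad\dot S_\lambda=-S_\lambda*S_\lambda.
\end{equation}
The minimum of $\psi(\beta)+\e\beta$ is $-\mu$. So there is a change of variable $\beta=B(z)$, real analytic in $(z,\e)$ near $0$, such that $\psi(B(z))+\e B(z)+\mu=Dz^2$ and
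\[
B(0)=O(\e),\qquad B'(0)=1+O(\e),\qquad B''(0)=k+O(\e).
\]
For $\lambda=D\omega^2$, Lemma~\ref{l.S} becomes
\begin{equation}\label{e.res}
S_\lambda(x)-r_\lambda(x)=\frac1{2\pi i}\oint\frac{B'(z)e^{B(z)x}}{Dz^2+\lambda}\,\dd z=\frac{\operatorname{Im}\big(B'(i\omega)e^{B(i\omega)x}\big)}{D\omega}.
\end{equation}
In particular, $W(x)=(x+k)/D+O(e^{-\delta x})$. Since $W\ge W(0)=1/\bar c$, it follows that $W(x)\asymp1+x$.

\begin{lemma}\label{l.Sas}
Let $|\e|$ be small and $\lambda=D\omega^2$.
\begin{itemize}
\item[(i)] For some $\omega_0>0$, all $0\le\omega\le\omega_0$ and all $x\ge0$,
\[
S_\lambda(x)=e^{B(0)x}W(x)\big[\sinc(\omega x)+O\big((|\e|+\omega+\omega^2x)e^{C\omega^2x}\big)\big].
\]
\item[(ii)] Let $\ell>0$ be such that $\Delta=\ell^{-1}+|\e|\ell$ is small. If $0\le\omega\le4/\ell$ and $0\le x\le3\ell/2$, then $|\partial_\lambda^jS_\lambda(x)|\le C(1+x)^{2j+1}$ for $j\le3$.
\item[(iii)] If in addition $\tl=\pi/\omega=\ell(1+O(\Delta))$ and $x\ge\ell/2$, then with $z=\tl-k-x$,
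\[
DS_\lambda(x)=\frac{\tl}\pi\sin\frac{\pi z}{\tl}+O(\Delta|z|+\Delta),\qquad
\ddot S_\lambda(x)=\frac{3\ell^5}{4\pi^4D^3}+O(\ell^4|z|+\Delta\ell^5).
\]
\end{itemize}
\end{lemma}

\begin{proof}
By Taylor's formula, $B'(i\omega)e^{B(i\omega)x}$ has modulus $\exp(B(0)x+O(|\e|+\omega^2(1+x)))$ and argument $\omega[x+k+O((|\e|+\omega^2)(1+x))]$. With \eqref{e.res}, this gives the first formula in (iii).

By Cauchy's estimates, $r_\lambda$ differs from $W(x)-(x+k)/D$ by $O((|\e|+\omega^2)e^{-\delta x})$, and its $\lambda$-derivatives are $O(e^{-\delta x})$. This gives (i).

For (ii), differentiate the integral in \eqref{e.res} and take a circle of radius comparable to $1/(1+x)$ on which $D|z|^2\ge\frac32\lambda$. The numerator is bounded there.

On the circle $|z|=5/\ell$ the numerator is $e^{zx}(1+O(\Delta))$. Hence, up to $O(\Delta\ell^5)$, $\ddot S_\lambda(x)$ equals
\[
\partial_\lambda^2\,\frac{\sin\omega x}{D\omega}=\frac1{4D^3}\Big(\frac{3\sin\omega x}{\omega^5}-\frac{3x\cos\omega x}{\omega^4}-\frac{x^2\sin\omega x}{\omega^3}\Big).
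\]
This is $3\tl^5/(4\pi^4D^3)$ at $x=\tl$, and its $x$-derivative is $O(\ell^4)$.
\end{proof}

\section{The critical travelling wave}\label{s.wave}

We construct the wave by shooting from $-\infty$.

\begin{proof}[Proof of Proposition~\ref{p.wave}]
\underline{Part I}. Choose $\vartheta\in(\theta-\delta_0,\theta)$ with $\vartheta(1+\delta_0)>\theta$. For $h\ge0$ consider the equations
\[
w_h(y)=e^{\theta y}\big(-hy+\rho_h(y)\big),\qquad\rho_h(y)=\int_{-\infty}^yW(y-z)e^{-\theta z}\cQ\widetilde w_h(z)\,\dd z,
\]
where $\widetilde w_h=(w_h\vee0)\wedge1$. Let $h$ range over a bounded set. By Lemma~\ref{l.Q}(i), if $y_0$ is sufficiently negative, the right-hand side is a contraction on a ball for the norm $\sup_{y\le y_0}e^{-\vartheta y}|w(y)|$. Beyond $y_0$ we have a Volterra equation whose nonlinearity is Lipschitz on bounded intervals, by the same lemma. Thus there is a solution on $\R$. By Gronwall's inequality it is locally Lipschitz in $h$, for the same weighted norm on every left half-line, and $w_0=0$.

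The function $e^{-\theta z}\cQ\widetilde w_h(z)$ is continuous, and it is $O(e^{\delta z})$ at $-\infty$. So $\rho_h$ is $C^1$ and $|\rho_h|+|\rho_h'|=O(e^{\delta y})$. The identity $\bar cW-\Lambda(\cdot,\infty)*W=1$ gives
\begin{equation}\label{e.rho}
\cA\rho_h(y)=e^{-\theta y}\cQ\widetilde w_h(y).
\end{equation}
Since $\cA$ annihilates linear functions, \eqref{e.conj} shows that $\bar cw_h'+Jw_h=0$ up to and including the first point at which $w_h$ leaves $(0,1)$.

\underline{Part II}. For $h>0$ we have $w_h(y)\ge-hye^{\theta y}>0$ on $(-\infty,0)$. Let $I_0$ and $I_1$ be the sets of $h>0$ for which $w_h$ first leaves $(0,1)$ through $0$ and through $1$. At a first exit through $0$,
\[
\bar cw_h'=-\int\Big(1-\prod_i\big(1-w_h(y+\log s_i)\big)\Big)\dd\nu<0,
\]
and at a first exit through $1$,
\[
\bar cw_h'=\int\prod_i\big(1-w_h(y+\log s_i)\big)\,\dd\nu>0 .
\]
Hence $I_0$ and $I_1$ are open.

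If $h\ge e^\theta$, then $w_h(-1)\ge1$, so $h\in I_1$. As $h\downarrow0$, Lemma~\ref{l.Q}(i) gives $w_h(y)=-hye^{\theta y}+O(h^{1+\delta_0})$ uniformly on $(-\infty,1]$, so small $h$ belong to $I_0$. As $(0,\infty)$ is connected, some $H>0$ belongs to neither set. Take $w=w_H$.
\end{proof}

\section{Sub- and supersolutions along the critical curve}\label{s.front}

The aim of this section is the following estimate.

\begin{proposition}\label{p.front}
There is $\sigma_0>0$ such that, as $(c,t)\to(\bar c,\infty)$ subject to $\sigma:=|\e|\ell\le\sigma_0$, uniformly for $0\le x\le\ell$,
\[
u(t,x)=C_\nu e^{\theta(x-\ell-m)}W(x)\big[(1+O(\sigma))\sinc(\pi x/\ell)+O(\sigma^2)+o(1)\big].
\]
\end{proposition}

\begin{proof}
Fix $\eta\in(0,1)$, and put $\Delta=\ell^{-1}+|\e|\ell$ and $\e_-=\max(-\e,0)$. We work on the time interval where $\ell\ge\ell_0$ and $|\e|\ell\le2\sigma_0$. This interval is unbounded if $\e\ge0$, because then $\e\ell^2\le K$.

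We shall choose, in this order, large constants $C_0$ and $C_1$, a small $\sigma_0$, and a large $\ell_0$. Only $\ell_0$ depends on $\eta$. We require $C_1\Delta\le1$; the $O$-constants in Parts I and II then do not depend on $C_1$. Constants that depend on $\eta$ are marked $O_\eta$.

\underline{Part I}. \emph{The curve.} Let primes denote time derivatives. From \eqref{e.ell},
\begin{equation}\label{e.ode}
\ell'=\frac K{\ell^2}-\e=\frac{K(1-\alpha)}{\ell^2},\qquad m'=-\frac{2K}{\ell^3}(m-\kappa),\qquad\text{where }\kappa=\frac{3(1-\alpha)}{4\theta}.
\end{equation}
For the second equation, note that $m=\frac3{2\theta}\ell'\int_0^t\ell(r)^{-1}\dd r$ and $\ell''=-2K\ell'/\ell^3$.

Since $\Delta\ell=1+K|\alpha|$, both $\kappa$ and $m$ are $O(\Delta\ell)$. Also $0\le m=O(\log\ell)$. Differentiating \eqref{e.ode} shows that $\ell^{(j)}/\ell$ and $m^{(j)}$ are $O((\Delta/\ell^2)^j)$ for $j=1,2,3$. We also have
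\begin{equation}\label{e.small}
\e_-^2t\le\e_-\ell\le\Delta,\qquad\Delta^2\ell\le C(\ell^{-1}+\e_-^2\ell^3).
\end{equation}
Define
\[
L=\ell+m-k\mp(\eta+C_1\e_-^2t),\qquad\lambda=\theta L'-\gamma,\qquad\chi=\eta+C_1\e_-^2\Big(t+\frac{\ell^3}{2K}\Big),
\]
and write $y=x-L$. Then $L=\ell+O(\log\ell)$ and $\chi=O(\Delta\ell)$. Moreover, $\lambda=\theta(K\ell^{-2}+m'\mp C_1\e_-^2)-\mu$, so that
\begin{equation}\label{e.lam}
\lambda=\frac{\pi^2D}{\ell^2}(1+O(\Delta)),\quad
\lambda'=-\frac{2\pi^2D\ell'}{\ell^3}+O\Big(\frac{\Delta^2}{\ell^4}\Big)=O\Big(\frac\Delta{\ell^4}\Big),\quad
\lambda''=O\Big(\frac{\Delta^2}{\ell^6}\Big).
\end{equation}
Expanding $\tl=\pi\sqrt{D/\lambda}$ gives
\[
\tl=\ell-\frac{\ell^3}{2K}(m'\mp C_1\e_-^2)+O(\Delta^2\ell).
\]
By \eqref{e.ode}, this means that
\begin{equation}\label{e.match}
\tl-k+\kappa=L\pm\chi+O(\Delta^2\ell).
\end{equation}

\underline{Part II}. \emph{The linear profile.} Let $\cD=\partial_t-\cA_{\lambda(t)}$. Since $\theta L'+\theta\e=\lambda+\mu$, \eqref{e.conj} gives
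\begin{equation}\label{e.D}
(\partial_t-c\partial_x-\cL)(e^{\theta y}V)=e^{\theta y}\cD V .
\end{equation}
For $x\le3\ell/2$ put
\[
g=S_\lambda-\frac{\lambda'}2\ddot S_\lambda\mp\varrho\,S_0*S_0,\qquad\varrho=C_0\frac{\Delta^2}{\ell^2}.
\]
By \eqref{e.eigen},
\[
\cD g=-\frac{\lambda''}2\ddot S_\lambda-\frac{\lambda'^2}2\dddot S_\lambda\pm\varrho S_0\pm(\varrho\lambda-\varrho')\,S_0*S_0 .
\]
The first two terms are $O(\Delta^2\ell^{-2}(1+x))$, by \eqref{e.lam} and Lemma~\ref{l.Sas}(ii). By Lemma~\ref{l.Sas}(i), $S_0(x)\ge(1+x)/C$. Also $\varrho'/\varrho=O(\Delta/\ell^2)$, which is less than $\lambda$ when $\Delta$ is small. We can therefore fix $C_0$ so that
\begin{equation}\label{e.gain}
\pm\cD g\ge\Delta^2\ell^{-2}\ge\ell^{-4}\qquad\text{a.e.\ on }(0,3\ell/2).
\end{equation}

Next we evaluate $g$. Lemma~\ref{l.Sas}(i) and (ii) give
\begin{equation}\label{e.gleft}
g=W(x)\big(\sinc(\pi x/\ell)+O(\Delta)\big),\qquad0\le x\le\ell/2 .
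\end{equation}
For $\ell/2\le x\le3\ell/2$ use Lemma~\ref{l.Sas}(iii), with $z=\tl-k-x$. The main term of $-\frac12D\lambda'\ddot S_\lambda$ is $3\ell'\ell^2/(4\pi^2D)=\kappa$, and $\varrho\,S_0*S_0=O(\Delta^2\ell)$. Hence
\[
Dg=\frac{\tl}\pi\sin\frac{\pi z}{\tl}+\kappa+O(\Delta|z|+\Delta^2\ell)=\frac\ell\pi\sin\frac{\pi(z+\kappa)}\ell+O(\Delta|z|+\Delta^2\ell).
\]
By \eqref{e.match} this becomes
\begin{equation}\label{e.gright}
Dg=\frac\ell\pi\sin\frac{\pi(\pm\chi-y)}\ell+O(\Delta|y|+\Delta^2\ell),\qquad\ell/2\le x\le3\ell/2 .
\end{equation}

Put $R=\ell^{1/4}$, and note that $\Delta R\le\Delta^2\ell+\ell^{-1/2}$. For $|y|\le R$, \eqref{e.gright} gives $Dg=-y\pm\chi+O(\Delta^2\ell+\ell^{-1/2})$. By \eqref{e.small} we can choose $C_1$, and then $\ell_0$, so that this error and the term $O(\Delta^2\ell)$ in \eqref{e.gright} are at most $\chi/10$. Thus
\begin{equation}\label{e.gfront}
|Dg+y\mp\chi|\le\chi/10,\qquad|y|\le R .
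\end{equation}
For the upper sign, \eqref{e.gright} also gives $Dg\ge|y|/4$ on $\ell/2\le x\le L-R$, because $\sin\pi v\ge v$ for $0\le v\le0.7$.

\underline{Part III}. \emph{Attaching the wave.} Choose $A\ge k+3$ with $H\eta e^{\theta A}\ge4$, and put $\eta_1=\frac14H\eta e^{-\delta A}$. We may assume that $A\le\log\ell_0$. For $x\le\Gamma:=L+A$ define
\[
U^\pm=e^{\theta y}V,\qquad V=HDg+\big((x\vee0)\wedge1\big)\big(\rho(y)\mp\eta_1e^{\delta y}\big).
\]
These functions are regular, and $|U^\pm|\le C\ell e^{\theta y}$. By \eqref{e.gfront},
\begin{equation}\label{e.order}
\tfrac12H\chi e^{\theta y}\le\pm\big(U^\pm-w(y)\big)\le\tfrac32H\chi e^{\theta y},\qquad-R\le y\le A .
\end{equation}
In particular $U^+>1$ and $U^-<0$ at $x=\Gamma$. For $y\le-R$, the second term of $V$ is $O_\eta(e^{-\delta R})$. With Part II, this shows that $U^+>0$ and $U^-\le1$ on $[0,\Gamma]$.

We now check \eqref{e.crit}. Both $L'+\e$ and $\lambda+\mu$ are $O(\ell^{-2})$. So \eqref{e.rho} gives, for $y\le A$,
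\[
\cD\big(\rho(y)\mp\eta_1e^{\delta y}\big)=-e^{-\theta y}\cQ w(y)\pm\eta_1\psi(\delta)e^{\delta y}+O_\eta(\ell^{-2}e^{\delta y}),
\]
where $\psi(\delta)>0$. The cutoff $(x\vee0)\wedge1$ subtracts a function whose size, Lipschitz constant and time derivative are $O_\eta(e^{-\delta L})$. It therefore changes $\cD V$ by $O_\eta(e^{-\delta L})$. Together with \eqref{e.gain}, this yields for large $\ell_0$
\begin{equation}\label{e.lin}
\pm\big(e^{\theta y}\cD V+\cQ w(y)\big)\ge\tfrac12HD\,\ell^{-4}e^{\theta y}.
\end{equation}

We claim also that
\begin{equation}\label{e.nonlin}
\pm\big(\cQ U^\pm_*(x)-\cQ w(y)\big)\ge-\ell^{-5}e^{\theta y},\qquad0\le x\le\Gamma .
\end{equation}
If $y\le-R/2$, both terms are at most $\ell^{-5}e^{\theta y}$, by Lemma~\ref{l.Q}(i). If $y\ge-R/2$, then \eqref{e.order} orders $U^\pm_*$ and $w(\cdot-L)$ on $[x-R/2,x]$, and we apply Lemma~\ref{l.Q}(ii). For the lower sign take $f=U^-_*$, $\vartheta=\theta$ and $v=C\ell e^{\theta y}$. For the upper sign take $f=w(\cdot-L)$, $\vartheta=\theta-\delta_0/2$ and $v=Ce^{\vartheta y}$. In both cases the error is $O(\ell e^{\theta y-\delta_0R/4})$, which proves \eqref{e.nonlin}.

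By \eqref{e.D}, \eqref{e.lin}, \eqref{e.nonlin} and Lemma~\ref{l.trunc}, $U^+_*$ is a supersolution and $U^-_*$ is a subsolution.

\underline{Part IV}. \emph{Comparison.} Let $\ell(t_0)=\ell_0$; the time $t_0$ stays bounded as $\e\to0$. Clearly $U^-_*(t_0,\cdot)\le\mathbf 1_{[0,\infty)}=u(0,\cdot)$.

Uniformly for small $|\e|$, the function $U^+_*(t_0,\cdot)$ is bounded away from zero on $[0,\infty)$ and equals $1$ outside a fixed bounded interval. If $|\e|T\le1$, then $u(T,x)$ is at most the probability of survival up to time $T$ with parameters $\bar c$ and $x+1$. That probability tends to $0$ as $T\to\infty$, by \cite[Theorem~2]{KK}. So there is $T=T(\eta)$ such that $u(T,\cdot)\le U^+_*(t_0,\cdot)$ for all small $|\e|$. Lemma~\ref{l.comp} now gives, for $t\ge T$ with $|\e|\ell\le\sigma_0$,
\begin{equation}\label{e.sandwich}
U^-_*(t+t_0,x)\le u(t,x)\le U^+_*(t+t_0-T,x).
\end{equation}
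Since $\ell'$, $m'$ and $L'$ are $O(1/\ell)$, these bounded time shifts change $\ell$, $m$ and $L$ by $o(1)$.

It remains to read off the result. We have $\Gamma\ge\ell+1$ and
\[
HDe^{\theta y}=C_\nu e^{\theta(x-\ell-m)}(1+O(\eta+\Delta)).
\]
For $x\le\ell/2$ use \eqref{e.gleft}. For $\ell/2\le x\le\ell$, \eqref{e.gright} gives
\[
\frac VH=(1+O(\Delta))\frac\ell\pi\sin\frac{\pi x}\ell+O(\Delta^2\ell+\log\ell),
\]
while $DW(x)=x+O(1)$. Since $\Delta=\sigma+o(1)$ and $\eta$ is arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.profile}]
By \eqref{e.ode}, $\ell\le(3Kt)^{1/3}+\e_-t$. So the hypothesis implies that $\alpha$ is bounded. In the preceding proof we then have $\Delta=O(1/\ell)$, $m=O(1)$ and $\chi=\eta+o(1)$, with constants depending on $M$. All estimates are uniform in $t$, so they extend to $t=\infty$.

For $\ell/2\le x\le\ell$, \eqref{e.gright} now reads $Dg=\frac\ell\pi\sin(\pi x/\ell)+O(1)$. With \eqref{e.gleft} and \eqref{e.sandwich}, and letting $\eta\downarrow0$, this proves the second formula.

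Similarly, \eqref{e.order} and \eqref{e.sandwich} show that $u(t,\ell+m-k+y)\to w(y)$ for each $y\in\R$. Hence $w$ is nondecreasing. Suppose that $p=w(+\infty)<1$. Then
\[
0\ge Jw(y)\ge(1-p)\int w(y+\log s_2)\,\dd\nu-\int\big(w(y)-w(y+\log s_1)\big)\dd\nu .
\]
Average this over $y\in[0,Y]$. The first term is bounded away from zero, as $s_2>0$ a.e. The second is at most $\int(1\wedge Y^{-1}|\log s_1|)\dd\nu$, which tends to $0$ as $Y\to\infty$. This contradiction shows that $w(+\infty)=1$. Since $w$ is a continuous distribution function and $u(t,\cdot)$ is monotone, the convergence is uniform.
\end{proof}

\section{The subcritical range}\label{s.sub}

It remains to treat $\e<0$ and times of order $\e^{-2}$ or larger. In this range the curve $\ell$ is nearly linear, and we can use exact solutions of the linearised equation.

Fix a small $\sigma\in(0,\sigma_0]$ and define $t_1$ by $|\e|\ell(t_1)=\sigma$. In this section $o(1)$ refers to $\e\uparrow0$ with $\sigma$ fixed, and is uniform in $t\ge t_1$. Integrating \eqref{e.ell} gives
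\[
\ell=|\e|t+\sqrt{K/|\e|}\,\arctan\big(\ell\sqrt{|\e|/K}\,\big).
\]
Hence $\ell\sim|\e|t$ and $\e^2t_1\to\sigma$. More precisely,
\[
\ell=|\e|t+\frac\pi2\sqrt{K/|\e|}-\frac K{\e^2t}+o(1),\qquad\theta m=\frac34\log\frac{|\e|^3t^2}K+o(1).
\]
With $P=C_\nu K^{3/4}|\e|^{-9/4}\exp(-\frac{\pi^2}2\sqrt{\theta D/|\e|})$, it follows that
\begin{equation}\label{e.P}
C_\nu e^{-\theta(\ell+m)-\mu t}\sim\Theta(t):=Pt^{-3/2}\exp\Big(-\gamma t+\frac{\pi^2D}{\e^2t}\Big).
\end{equation}

For $b\in[\frac12,2]$ put $a=2\pi D/(b|\e|)$ and
\[
G_b(t,x)=\frac{4D^{3/2}}{a\sqrt\pi}\int_0^{\omega_0}e^{-D\omega^2t}\sinh(a\omega)\,S_{D\omega^2}(x)\,\omega\,\dd\omega .
\]
By \eqref{e.conj} and \eqref{e.eigen}, the function $e^{\theta x-\gamma t}G_b$ is annihilated by $\partial_t-c\partial_x-\cL$ on $\{x>0\}$. It is an analogue of the classical solution of the heat equation in a linearly expanding interval.

\begin{lemma}\label{l.G}
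Uniformly for $t\ge t_1$ and $0\le x\le2|\e|t$,
\[
G_b(t,x)=t^{-3/2}\exp\Big(\frac{\pi^2D}{b^2\e^2t}+\mathcal E\Big)W(x)\Big[\sinc\frac{\pi x}{b|\e|t}+o(1)\Big],
\]
where $\mathcal E=\mathcal E(t,x)$ is real and $|\mathcal E|\le C|\e|x$.
\end{lemma}

\begin{proof}
Note that $a/\sqrt t$ is bounded for fixed $\sigma$, and that
\[
\frac{a^2}{4Dt}=\frac{\pi^2D}{b^2\e^2t},\qquad\frac{ax}{2Dt}=\frac{\pi x}{b|\e|t}.
\]

Suppose first that $x\le\sqrt t$. Insert Lemma~\ref{l.Sas}(i) into the definition of $G_b$. The main term is computed from
\[
\int_0^\infty e^{-D\omega^2t}\sinh(a\omega)\sin(\omega x)\,\dd\omega=\frac12\sqrt{\frac\pi{Dt}}\,e^{(a^2-x^2)/(4Dt)}\sin\frac{ax}{2Dt}.
\]
Using $\sinh(a\omega)\le a\omega e^{a\omega}$ and scaling $\omega$ by $\sqrt t$, we see that the error term and the range $\omega>\omega_0$ contribute $o(t^{-3/2}e^{B(0)x}W(x))$. This proves the claim with $\mathcal E=B(0)x-x^2/(4Dt)$.

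Now suppose that $x\ge\sqrt t$, and put $\phi(z)=Dtz^2+xB(z)$. By \eqref{e.res},
\[
G_b=-\frac{2\sqrt D}{a\sqrt\pi}\int_{-\omega_0}^{\omega_0}\Big[e^{\phi(z)}\sin(az)B'(z)\Big]_{z=i\omega}\dd\omega+o(t^{-3/2}e^{-\delta x/2}).
\]
As $x/t\le2|\e|$, the function $\phi$ has a real critical point $z_*=-\frac x{2Dt}(1+O(\e))$. Put $\mathcal E=\phi(z_*)=O(|\e|x)$. Since $\phi''=2Dt(1+O(\e))$,
\[
\phi(z_*+i\omega)=\mathcal E-Dt\omega^2(1+O(\e)).
\]
Move the contour to $z=z_*+i\omega$. The two horizontal segments contribute $O(e^{-D\omega_0^2t/2})$, which is negligible. On the new contour, $x\ge\sqrt t$ gives
\[
|\sin az|\le C\frac{ax}t\big(1+|\omega|\sqrt t\,\big)e^{a|\omega|}.
\]
After scaling $\omega$ by $\sqrt t$, we find that the integral equals
\[
e^{\mathcal E}\Big[\int_\R e^{-Dt\omega^2}\sin(az_*+ia\omega)\,\dd\omega+o\Big(\frac{ax}{t^{3/2}}\Big)\Big]
=-e^{\mathcal E+a^2/(4Dt)}\sqrt{\frac\pi{Dt}}\,\frac{ax}{2Dt}\Big[\sinc\frac{ax}{2Dt}+o(1)\Big].
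\]
Since $W(x)\sim x/D$, the lemma follows.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{t.main}]
If $\e\ge0$, then $\e\ell\le\sqrt{K\e}\to0$, and the theorem follows from Proposition~\ref{p.front}. By uniformity this includes $t=\infty$.

Let $\e<0$. For $t\le t_1$ we have $\mu t=O(\sigma)$. So by Proposition~\ref{p.front}, the ratio of the two sides in the theorem is $1+O(\sigma)$ up to an error that vanishes as $(c,t)\to(\bar c,\infty)$. We shall show that for $t\ge t_1$ the ratio is $1+O(\sigma^{1/4})+o(1)$. Letting $\sigma\downarrow0$ then completes the proof.

\underline{Part I}. \emph{The comparison functions.} Put $\tau=\sigma^{3/2}$, $b_\pm=1\pm2\tau$, $\Gamma_\pm=(1\pm\tau)|\e|t$ and $\delta_1=\delta_0\theta\tau/2$. For $t\ge t_1$ and $x\le\Gamma_\pm$ define
\begin{align*}
U^+&=(1+\sigma^{1/4})Pe^{\theta x-\gamma t}\,G_{b_+},\\
U^-&=(1-\sigma^{1/4})Pe^{\theta x-\gamma t}\big(G_{b_-}+e^{-\delta_1|\e|t}S_0(x)\big).
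\end{align*}
The quantities $\log P$, $\log|\e|$, $\log t$, $\mu t$, $\mathcal E$ and $\log S_0(x)$ are all $o(|\e|t)$. In particular, the second term of $U^-$ can be absorbed into the error in Lemma~\ref{l.G}. Since $\tau/(\e^2t)=O(\sigma^{1/2})$, we obtain
\begin{equation}\label{e.U}
U^\pm=(1\pm\sigma^{1/4})(1+O(\sigma^{1/2}))\,\Theta(t)e^{\theta x+\mathcal E}W(x)\Big[\sinc\frac{\pi x}{b_\pm|\e|t}+o(1)\Big].
\end{equation}
The factor in front of the square bracket is $\exp(\theta x-(\theta+o(1))|\e|t)$. Therefore $U^+>0$ on $[0,\Gamma_+]$ and $U^+>1$ at $\Gamma_+$. Likewise $U^-\le1$ on $[0,\Gamma_-]$ and $U^-<0$ at $\Gamma_-$.

Condition \eqref{e.crit} holds for $U^+$, because $U^+$ solves the linear equation and $\cQ\ge0$. For $U^-$ we have
\begin{align*}
-(\partial_t-c\partial_x-\cL)U^-&=(1-\sigma^{1/4})\,\delta_1|\e|\,Pe^{\theta x-\gamma t-\delta_1|\e|t}S_0(x)\\
&=\exp\big(\theta x-(\theta+\delta_1+o(1))|\e|t\big).
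\end{align*}
On the other hand, Lemma~\ref{l.Q}(i) gives, for $x\le\Gamma_-$,
\[
\cQ U^-_*\le\exp\big((1+\delta_0)(\theta x-\theta|\e|t)+o(|\e|t)\big)\le\exp\big(\theta x-(\theta+2\delta_1+o(1))|\e|t\big).
\]
So \eqref{e.crit} holds for $U^-$ as well. By Lemma~\ref{l.trunc}, $U^+_*$ is a supersolution and $U^-_*$ is a subsolution.

\underline{Part II}. \emph{The ordering at time $t_1$.} At this time $\mathcal E$ and $\mu t_1$ are $O(\sigma)$. By \eqref{e.P} and \eqref{e.U},
\[
U^\pm=(1\pm\sigma^{1/4})(1+O(\sigma^{1/2}))\,C_\nu e^{\theta(x-\ell-m)}W(x)\Big[\sinc\frac{\pi x}{b_\pm\ell}+o(1)\Big].
\]
We compare this with Proposition~\ref{p.front}, for small $\sigma$.

On $[0,\ell/2]$ both sinc factors are bounded away from zero and differ by $O(\tau)$. So the factor $1\pm\sigma^{1/4}$ gives the required order.

On $[\ell/2,\ell]$ we have
\[
\pm\Big(\sinc\frac{\pi x}{b_\pm\ell}-\sinc\frac{\pi x}\ell\Big)\ge\frac\tau C .
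\]
This dominates the error $O(\sigma^2)+o(1)$ in Proposition~\ref{p.front}, and $1\pm\sigma^{1/4}$ dominates the multiplicative errors. Hence $u\le U^+$ there, and $U^-\le u$ wherever $U^->0$.

Finally, $\Gamma_-<\ell$. On $[\ell,\Gamma_+]$ we have $U^+\ge\tau\ell e^{-\theta m}/C$, which exceeds $1$ for small $|\e|$ because $e^{\theta m}=O(\ell^{3/4})$.

Thus $U^-_*\le u\le U^+_*$ at time $t_1$, and by Lemma~\ref{l.comp} at all later times. For bounded $x$, \eqref{e.U} now gives
\[
u(t,x)=\big(1+O(\sigma^{1/4})+o(1)\big)\,\Theta(t)e^{\theta x}W(x),\qquad t\ge t_1 .
\]
In view of \eqref{e.P}, this is the required estimate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.main}]
In (i) we have $\ell=(3Kt)^{1/3}$ and $\theta m=3/4$. In (ii) we have $\ell=\sqrt{K/\e}$ and $m=0$. Part (iii) follows from \eqref{e.P}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AJ} E. A\"id\'ekon and B. Jaffuel. Survival of branching random walks with absorption. \emph{Stochastic Process. Appl.} 121 (2011), 1901--1937.

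\bibitem{BG} J. B\'erard and J.-B. Gou\'er\'e. Survival probability of the branching random walk killed below a linear boundary. \emph{Electron. J. Probab.} 16 (2011), 396--418.

\bibitem{BBS11} J. Berestycki, N. Berestycki and J. Schweinsberg. Survival of near-critical branching Brownian motion. \emph{J. Stat. Phys.} 143 (2011), 833--854.

\bibitem{BBS14} J. Berestycki, N. Berestycki and J. Schweinsberg. Critical branching Brownian motion with absorption: survival probability. \emph{Probab. Theory Related Fields} 160 (2014), 489--520.

\bibitem{BHK} J. Berestycki, S. C. Harris and A. E. Kyprianou. Traveling waves and homogeneous fragmentation. \emph{Ann. Appl. Probab.} 21 (2011), 1749--1794.

\bibitem{BLMS} J. Berestycki, J. Liu, B. Mallein and J. Schweinsberg. The Yaglom limit for branching Brownian motion with absorption and slightly subcritical drift. arXiv:2409.08789.

\bibitem{Ber} J. Bertoin. \emph{Random Fragmentation and Coagulation Processes}. Cambridge University Press, 2006.

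\bibitem{DS} B. Derrida and D. Simon. The survival probability of a branching random walk in presence of an absorbing wall. \emph{Europhys. Lett.} 78 (2007), 60006.

\bibitem{FZ} M. Fang and O. Zeitouni. Consistent minimal displacement of branching random walks. \emph{Electron. Commun. Probab.} 15 (2010), 106--118.

\bibitem{FHS} G. Faraud, Y. Hu and Z. Shi. Almost sure convergence for stochastically biased random walks on trees. \emph{Probab. Theory Related Fields} 154 (2012), 621--660.

\bibitem{GHS} N. Gantert, Y. Hu and Z. Shi. Asymptotics for the survival probability in a killed branching random walk. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47 (2011), 111--129.

\bibitem{GLS} G. Gripenberg, S.-O. Londen and O. Staffans. \emph{Volterra Integral and Functional Equations}. Cambridge University Press, 1990.

\bibitem{HH} J. W. Harris and S. C. Harris. Survival probabilities for branching Brownian motion with absorption. \emph{Electron. Commun. Probab.} 12 (2007), 81--92.

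\bibitem{Jaf} B. Jaffuel. The critical barrier for the survival of branching random walk with absorption. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 48 (2012), 989--1009.

\bibitem{Kes} H. Kesten. Branching Brownian motion with absorption. \emph{Stochastic Process. Appl.} 7 (1978), 9--47.

\bibitem{Kno} R. Knobloch. One-sided FKPP travelling waves for homogeneous fragmentation processes. \emph{J. Theoret. Probab.} 31 (2018).

\bibitem{KK} R. Knobloch and A. E. Kyprianou. Survival of homogeneous fragmentation processes with killing. arXiv:1104.5078.

\bibitem{Liu} J. Liu. A Yaglom type asymptotic result for subcritical branching Brownian motion with absorption. arXiv:2004.02084.

\bibitem{MS} P. Maillard and J. Schweinsberg. Yaglom-type limit theorems for branching Brownian motion with absorption. \emph{Ann. H. Lebesgue} 5 (2022), 921--985.

\bibitem{Mal} B. Mallein. Branching random walk with selection at critical rate. arXiv:1502.07390.

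\bibitem{Pro} C. Profeta. Survival and maximum of spectrally negative branching L\'evy processes with absorption. arXiv:2306.00383.

\end{thebibliography}

\end{document}
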